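\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Weak approximation of the Anderson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a necessary and sufficient condition for the lattice Anderson model, with a weak i.i.d.\ potential of finite variance, to converge in law to the continuous Anderson Hamiltonian on the torus. The attractive tail of the potential has to be $o(x^{-2}(\log x)^{-2})$ in dimension two and $o(x^{-6})$ in dimension three, and nothing more is required of the repulsive tail. The proof compares short time heat kernels with linear functionals of the noise.
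\end{abstract}

\maketitle

\section{Introduction}

The works \cite{AC,GUZ,La} have put the Schr\"odinger operator with white noise potential on a firm footing. If $W$ is a white noise on the torus $\T^d=(\R/\Z)^d$, with $d\in\{2,3\}$, the expression
\begin{equation}\label{eq:H}
\ch=-\Delta-W
\end{equation}
defines, after addition of an infinite constant, a random self-adjoint operator with discrete spectrum. This operator and the parabolic Anderson model $\partial_tu=-\ch u$ have since been studied from many angles, for which we refer to the survey \cite{Ti}.

\smallskip

Our concern here is to know which microscopic models are described by \eqref{eq:H}. The basic candidate is the lattice Laplacian perturbed by small i.i.d.\ random variables, and the question is then the analogue of Donsker's theorem. In dimension two, Chouk, Gairing and Perkowski \cite{CGP} obtained such an invariance principle for potentials with more than six moments. Martin and Perkowski \cite{MP} treated the whole plane, under a stronger moment assumption. In dimension three, the general theorems for non-Gaussian noises \cite{CH,HS} are set in the continuum, and ask for bounds on high order cumulants or for a spectral gap inequality. The lattice result of Erhard and Hairer \cite{EH} deals with a bounded, time dependent potential.

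\smallskip

These results leave the domain of attraction of $\ch$ undetermined. The corresponding problem has been studied for several neighbouring models. Lee and Yin \cite{LY} found the exact tail condition for edge universality of Wigner matrices. Dey and Zygouras \cite{DZ} showed that six moments are the threshold for directed polymers in the intermediate disorder regime. Biskup, Fukushima and K\"onig \cite{BFK} handled unbounded Anderson potentials in the weaker scaling for which the limiting operator is deterministic. For \eqref{eq:H} we know of no sharp condition in either dimension, and the aim of this article is to provide one.

\smallskip

The model is the following. Let $\T_N=(N^{-1}\Z/\Z)^d$, and let $(\xi_x)_{x\in\T_N}$ be independent copies of a random variable $\xi$ such that $E[\xi]=0$ and $E[\xi^2]=1$. Set
\begin{equation}\label{eq:HN}
H_N=-\Delta_N-N^{d/2}\xi_x,\qquad
\Delta_Nf(x)=N^2\sum_{y\sim x}\big(f(y)-f(x)\big).
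\end{equation}
Functions on $\T_N$ are viewed as step functions on $\T^d$, and $e^{-tH_N}$ is extended by $0$ on the orthogonal complement of the step functions. It thereby belongs to the separable Banach space $\ck$ of compact operators on $L^2(\T^d)$, with the operator norm. We call $\psi_N$ the positive ground state of $H_N$, normalized in $L^2$.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, and put $\Psi_2(x)=x^2(\log x)^2$ and $\Psi_3(x)=x^6$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\Psi_d(x)\,P(\xi>x)\to0$ as $x\to+\infty$.
\item[(b)] There are deterministic constants $c_N$ such that $e^{-(H_N+c_N)}$ converges in law to $e^{-\ch}$ in $\ck$.
\item[(c)] The sequence $(1/\|\psi_N\|_{L^1})_N$ is tight.
\end{itemize}
\end{theorem}

By the min-max principle, (b) gives the joint convergence in law of the eigenvalues of $H_N+c_N$ to those of $\ch$. By continuity of the functional calculus, it also gives the convergence in law of the solution $e^{-t(H_N+c_N)}u_0$ of the lattice parabolic Anderson model, in $C((0,\infty);L^2)$, for each $u_0\in L^2$. Statement (c) shows that localization of the ground state is the only obstruction.

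Notice that a finite variance is not sufficient when $d=2$, as the tail $x^{-2}(\log x)^{-3/2}$ shows, whereas any moment of order larger than two is. Notice also that (a) is one-sided: even when $d=3$, the negative part of $\xi$ may have no moment beyond the second. On the other hand, \cite{CGP} allows for martingale difference potentials and gives $c_N$ explicitly. Our constants depend on the law of $\xi$, and we do not compute their asymptotics.

\smallskip

The strategy bears some resemblance to the weak approximation of fractional SDEs by Bardina, Nourdin, Rovira and Tindel \cite{BNRT}. There, a nonlinear functional of a non-Gaussian noise is turned into an integral against that noise by freezing the rest of the randomness. This integral is bounded by the $L^2$ norm of its kernel, as a Wiener integral would be \cite[Lemma 6.1]{BNRT}. The algebraic integration of \cite{Gu}, in which errors of order larger than one in the time step do not count, then carries the convergence over to the equation. Both principles have analogues here. However, bounds on all moments are not available to us, and polynomials of the noise need not even be integrable. We therefore work with the short time kernels of $H_N$ in place of iterated integrals, which raises two difficulties.
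\begin{enumerate}
\item A heat kernel can be compared with a linear functional of the noise only where heat kernel bounds are already known. We break this circle by an induction over dyadic times, which also produces the renormalization. Only upper bounds are propagated, and this is why the repulsive tail plays no role.
\item The limit must be identified without any expansion. We compare the kernel at time $t$ with the one built on a mollification of the same noise, and show that they agree up to $O(t^{5/4})$.
\end{enumerate}
Some ideas are borrowed from other works. Following the mean and the fluctuation of a kernel from scale to scale goes back to Bricmont and Kupiainen \cite{BK}. The use of variance inequalities to construct and identify renormalized objects is due to \cite{LOTT,HS,Te}; see \cite{GK} for rough paths. Concentration on a good set by means of a Lipschitz extension can be found in \cite{Co}.

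\smallskip

Section \ref{sec:back} fixes the notation and recalls the definition of $\ch$. In Section \ref{sec:approx} we truncate the noise, reduce the sufficiency of (a) to the truncated model, and prove its necessity. The two difficulties above are dealt with in Sections \ref{sec:bounds} and \ref{sec:ident}. The lemmas used along the way are proved in Section \ref{sec:tech}, independently of the two preceding sections.

\section{Background on lattice kernels and the Anderson Hamiltonian}\label{sec:back}

Throughout, $N\ge3$, and $C$ stands for a constant which depends only on $d$ and may change between occurrences.

\subsection{Kernels}

We write $\int f=N^{-d}\sum_{x\in\T_N}f(x)$. The norms $\|\cdot\|_p$, convolutions, probability densities and Fourier coefficients $\hat f(k)$, $k\in\Z^d\cap(-N/2,N/2]^d$, all refer to this measure. The Euclidean distance from $x$ to $0$ on the torus is $|x|$.

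An operator is identified with its kernel through $Lf(x)=\int L(x,z)f(z)dz$, and a function $f$ with the kernel $f(x-z)$. \emph{Products of kernels are compositions, while inequalities between kernels are pointwise.} The operator and Hilbert--Schmidt norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$. For a function, $\|f\|_{\op}=\max_k|\hat f(k)|$ and $\|f\|_{\HS}=\|f\|_2$.

Let $p_u=e^{u\Delta_N}$. The symbol of $-\Delta_N$ is $4N^2\sum_i\sin^2(\pi k_i/N)\ge16|k|^2$. Together with the Feynman--Kac formula, this gives, for $0<u\le1$ and any potential $U$,
\begin{equation}\label{eq:p}
\hat p_u(k)\le e^{-16u|k|^2},\qquad p_u\le4u^{-d/2},\qquad
0\le e^{u(\Delta_N+U)}\le e^{u\max U}p_u .
\end{equation}
Our reference profile is
$$
w_u(x)=\bar u^{-d/2}e^{-|x|/\sqrt{\bar u}},\qquad \bar u=\max(u,N^{-2}).
$$
It satisfies $\|w_u\|_1\le C$ and $\|w_u\|_2\le Cu^{-d/4}$, and also $w_u+w_u*w_u\le Cw_{2u}$ when $u\ge N^{-2}$.

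Let $t_0$ be the power of $2$ lying in $[2N^{-2},4N^{-2})$, and let $\cd$ be the set of powers of $2$ in $[t_0,1]$. Sums over times always run over $\cd$. For $t\in\cd$ we set
$$
[f]_t=\int|f(x)|\Big(1+\frac{|x|^2}{t}\Big)dx+t^{d/4}\|f\|_2 .
$$
H\"older's inequality with exponents $16/7$ and $16/9$ shows that
\begin{equation}\label{eq:interp}
|f|\le a\,w_t\quad\Longrightarrow\quad [f]_t\le Ca^{1/8}\big(t^{d/4}\|f\|_2\big)^{7/8}\le Ca .
\end{equation}
Finally, put $\ell_N=\log N$ if $d=2$, and $\ell_N=N$ if $d=3$. Then
\begin{equation}\label{eq:ell}
\sum_{t\in\cd}t^{1-d/2}+\int_0^1\bar u^{-d/2}du\le C\ell_N,\qquad N^{d-2}\le\ell_N,\qquad N^{-d/2}\ell_N\to0 .
\end{equation}

\subsection{Dominated functionals}

Elements of $\R^{\T_N}$ are called configurations. The comparison with linear functionals takes the following form.

\begin{definition}
Let $g:\T_N\to\R_+$. A real function $F$ is dominated by $g$ on a set $A$ of configurations if
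$$
F[\mu]-F[\nu]\le\sum_{y\in\T_N}g(y)(\mu_y-\nu_y)_+\qquad\text{for all }\mu,\nu\in A .
$$
When no set is mentioned, $A=\R^{\T_N}$.
\end{definition}

If $A\neq\emptyset$, if $F$ is dominated by $g$ on $A$ and if $0\le F\le a$ there, then McShane's formula
\begin{equation}\label{eq:ext}
\mu\longmapsto\min\Big\{a,\ \inf_{\nu\in A}\Big(F[\nu]+\sum_yg(y)(\mu_y-\nu_y)_+\Big)\Big\}
\end{equation}
extends $F$ to all configurations. The extension takes its values in $[0,a]$, and it is dominated by $g$ because the positive part is subadditive.

\subsection{The continuous operator}

Fix a smooth even probability density $\varrho$ supported in the unit ball of $\R^d$. For $0<h<1/2$, let $\varrho_h=h^{-d}\varrho(\cdot/h)$, seen as a function on $\T^d$, and let $W_h=\varrho_h*W$. The next statement is all we need from the theory of singular equations; see \cite{La}, and also \cite{AC,GUZ}.

\begin{theorem}\label{thm:cont}
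There are constants $\kappa_h$ and a random self-adjoint operator $\ch$ on $L^2(\T^d)$, bounded from below and with compact resolvent, with the following property. As $h\to0$, the operator $\ch_h=-\Delta-W_h+\kappa_h$ converges to $\ch$ in the norm resolvent sense, and its lowest eigenvalue converges to that of $\ch$, both in probability. In particular, $e^{-\ch_h}\to e^{-\ch}$ in $\ck$, in probability.
\end{theorem}

\section{Approximating sequence}\label{sec:approx}

We first rewrite condition (a). Fix $R>0$ and let $x_N=RN^{d/2}/\ell_N$. This sequence increases to infinity, $x_{N+1}/x_N\to1$, and $\Psi_d(x_N)/N^d$ has a positive finite limit. Hence, whatever the value of $R$,
\begin{equation}\label{eq:tail}
\text{(a)}\quad\Longleftrightarrow\quad N^dP\big(\xi>RN^{d/2}/\ell_N\big)\to0 .
\end{equation}
Under (a) we can thus choose $a_N\to\infty$, with $a_N=o(N^{d/2}/\ell_N)$, such that $N^dP(\xi>a_N)\to0$. Define the random configuration $m$ and the number $b=b_N$ by
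$$
m_y=N^{-d/2}\big(\xi_y\wedge a_N-E[\xi\wedge a_N]\big),\qquad b=N^{-d/2}(a_N+1).
$$
The variables $m_y$ are i.i.d., and
\begin{equation}\label{eq:m}
E[m_y]=0,\qquad E[m_y^2]\le N^{-d},\qquad m_y\le b,\qquad b\,\ell_N\to0 .
\end{equation}
Moreover $N^{d/2}|m_y|\le|\xi_y|+1$, and $N^{d/2}m_y-\xi_y\to0$ in $L^2(\Omega)$.

\begin{theorem}\label{thm:trunc}
Assume {\rm(a)}. There are constants $c_N$ such that $e^{\Delta_N+N^dm-c_N}$ converges in law to $e^{-\ch}$ in $\ck$.
\end{theorem}

Let us see how the main result follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). With probability tending to one, no $\xi_y$ exceeds $a_N$. On this event $-H_N$ and $\Delta_N+N^dm$ differ by a deterministic constant, so Theorem \ref{thm:trunc} applies.

\smallskip

(b)$\Rightarrow$(c). By Skorokhod's representation, we may suppose that $K_N=e^{-(H_N+c_N)}$ converges almost surely to a nonzero compact operator. Then $\psi_N=K_N\psi_N/\|K_N\|_{\op}$ is relatively compact in $L^2$, and its limit points have norm one. Hence $\inf_N\|\psi_N\|_1>0$ almost surely.

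\smallskip

(c)$\Rightarrow$(a). Let $\lambda_N$ be the lowest eigenvalue of $H_N$. Integrating the eigenvalue equation, we get
$$
-\lambda_N\|\psi_N\|_1=N^{d/2}\int\xi_x\psi_N(x)\,dx\le N^{d/2}\Big(\int\xi_x^2\,dx\Big)^{1/2}.
$$
Under (c), the negative part of $N^{-d/2}\lambda_N$ is therefore tight.

Take $f=\1_{\{0\}}$ if $d=3$, and $f(x)=(1-4\log(1+N|x|)/\log N)_+$ if $d=2$. In both cases $f(0)=1$ and $\langle f,-\Delta_Nf\rangle\le C_0/\ell_N$ for a constant $C_0$. Furthermore $\|f\|_2^2=N^{-3}$ if $d=3$, and $\|f\|_2^2\le CN^{-3/2}$ if $d=2$, so that $N^{d/2}\ell_N\|f\|_2^2\to0$.

Suppose that (a) fails, and use \eqref{eq:tail} with $R=C_0+1$. Along a subsequence, the event that some $\xi_y$ exceeds $x_N$ has probability bounded away from $0$. On this event let $Y$ be the first such site, in a fixed order. The test function $f(\cdot-Y)$ yields
$$
N^{-d/2}\lambda_N\le-\frac1{N^{d/2}\ell_N\|f\|_2^2}+\frac1{\|f\|_2^2}\int(\xi_x)_-\,f(x-Y)^2dx .
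$$
Given $Y$, each $\xi_x$ with $x\ne Y$ has either its original law or that law conditioned on $\{\xi\le x_N\}$. For large $N$ the last term has thus conditional mean at most $2$, and it is at most $4$ with conditional probability at least $1/2$. Since the first term tends to $-\infty$, this contradicts the tightness found above.
\end{proof}

From here on (a) is in force, and our task is to prove Theorem \ref{thm:trunc}.

\section{Uniform bounds in Theorem \ref{thm:trunc}}\label{sec:bounds}

We treat the noise and its mollifications at the same time. Let $\rho$ be an even probability density on $\T_N$, and attach to each configuration $\mu$ the potential
$$
V[\mu](x)=\sum_y\rho(x-y)\mu_y .
$$
The configuration is omitted from the notation when no confusion can arise, and expectations refer to $\mu=m$. The choice $\rho=N^d\1_{\{0\}}$ gives $V=N^dm$. A kernel $L[\mu]$ is called \emph{stationary} if $L[\mu_{\cdot+a}](x,z)=L[\mu](x+a,z+a)$ for all $a$. Its mean is then a convolution kernel.

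The dominating functions will be
$$
g_{t,x,z}(y)=w_t(x-z)\big(G_t(y-x)+G_t(y-z)\big),\qquad
G_t=\rho*\int_0^t\bar u^{-d/2}e^{-|\cdot|/(4\sqrt{\bar u})}du .
$$
For $t\le1$, and uniformly in $\rho$, we have
\begin{equation}\label{eq:G}
\|G_t\|_1\le Ct,\qquad\|G_t\|_2\le Ct^{1-d/4}\le Ct^{1/4},\qquad\|G_t\|_\infty\le C\ell_N .
\end{equation}

\begin{proposition}\label{prop:bounds}
There are $T\in(0,1/2]$ and $N_0$, independent of $\rho$, such that the following holds for $N\ge N_0$. For $t\in\cd$, $t\le T$, one can find numbers $n_t\in[1/2,2]$, translation invariant sets of configurations $A_t$ which decrease with $t$, and symmetric stationary kernels $\tS_t$. With the notation
$$
\gamma_t=\sum_{s\le t}\frac{\log n_s}{s},\qquad S_t=e^{t(\Delta_N+V-\gamma_t)},\qquad q_t=E[\tS_t],\qquad D_t=\tS_t-q_t,
$$
and $q_{t_0/2}=p_{t_0/2}$, these objects have the properties below.
\begin{itemize}
\item[(P1)] $P(m\notin A_t)\le t^4$. On $A_t$ we have $\tS_t=S_t$, $\|S_t\|_{\op}\le2$, and $e^{u(\Delta_N+V-\gamma_t)}\le Cw_u$ for $0<u\le2t$.
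\item[(P2)] $0\le\tS_t\le Cw_t$, and $\tS_t(x,z)$ is dominated by $Cg_{t,x,z}$. The function $q_t$ is an even probability density, and $\|D_t(x,z)\|_{L^2(\Omega)}\le Ct^{1/4}w_t(x-z)$.
\item[(P3)] Set $v_t=n_tq_t-q_{t/2}*q_{t/2}$ and $r_t=q_t-q_{t/2}*q_{t/2}$. Then $|n_t-1|\le Ct^{1/4}$ and $|r_t|\le Ct^{1/4}w_t$. If $t>t_0$, then also $|v_t-E[D_{t/2}^2]|\le Ct^4w_t$.
\item[(P4)] $\|q_t-p_t\|_{\op}+t^{d/4}\|q_t-p_t\|_2\le Ct^{1/4}$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on $t$. The constants $C$ below do not depend on the stage of the induction, nor on $T$. Whenever needed, we take $T$ and $b\ell_N$ small in terms of these constants.

\smallskip

\noindent{\it (i) The good sets.}
Put $\gamma_{t_0/2}=0$ and $A_{t_0/2}=(-\infty,b]^{\T_N}$. Once the numbers $n_s\in[1/2,2]$, $s\le t$, are known, let $A_t$ be the set of configurations in $A_{t_0/2}$ such that
\begin{equation}\label{eq:good}
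S_s1\le2\quad\text{and}\quad S_s\le120\,s^{-d/2}\qquad\text{for all }s\in\cd,\ s\le t .
\end{equation}
This set is closed and translation invariant, and it contains all sufficiently negative constant configurations. By the definition of $\gamma_t$,
\begin{equation}\label{eq:gamma}
|\gamma_t|\le N^2,\qquad s|\gamma_t-\gamma_s|\le\log2\quad(s\in\cd,\ s\le t).
\end{equation}
On $A_{t_0/2}$ we have $V\le bN^d\le b\ell_NN^2\le N^2$. Hence Lemma \ref{lm:offdiag} applies on $A_t$ to $U=V-\gamma_t$, and gives the last bound in (P1). It gives this bound for $t=t_0/2$ as well. The inequality $\|S_t\|_{\op}\le2$ on $A_t$ is Schur's test.

\smallskip

\noindent{\it (ii) Construction at time $t$.}
Assume that the construction is complete up to time $s=t/2$. By (i) and Lemma \ref{lm:duhamel}, on $A_s$ the function $e^{t(\Delta_N+V-\gamma_s)}(x,z)$ is bounded by $Cw_t(x-z)$ and dominated by $Cg_{t,x,z}$. Let $F_t(x,z)$ be its extension \eqref{eq:ext}. This is a symmetric stationary kernel. Set
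$$
v_t=E[F_t]-q_s*q_s,\qquad n_t=\int E[F_t]=1+\int v_t .
$$
If $t>t_0$, then $F_t=\tS_s^2$ on $A_s$, and both kernels are always bounded by $Cw_t$. Since $E[\tS_s^2]=q_s*q_s+E[D_s^2]$, properties (P1) and (P2) at time $s$ give
$$
|v_t-E[D_s^2]|\le Ct^4w_t,\qquad|E[D_s^2]|\le Ct^{1/2}w_t .
$$
If $t=t_0$, then $q_s*q_s=p_t=F_t[0]$, and domination gives
$$
|v_t(x-z)|\le C\sum_yg_{t,x,z}(y)E|m_y|\le CN^{d/2}t\,w_t(x-z)\le Ct^{1/4}w_t(x-z).
$$
In both cases $|v_t|\le Ct^{1/4}w_t$. Thus $|n_t-1|\le Ct^{1/4}$, and $n_t\in[1/2,2]$.

We define $\tS_t=F_t/n_t$, which coincides with $S_t$ on $A_s\supset A_t$. Property (P2) follows from Lemma \ref{lm:conc} and \eqref{eq:G}. Property (P3) follows from the identity
\begin{equation}\label{eq:r}
r_t=v_t-(n_t-1)q_t .
\end{equation}
Since $\sum_{t'\le t}[r_{t'}]_{t'}\le Ct^{1/4}$, Lemma \ref{lm:fourier} applied to $q$ and $p$ yields (P4). Recalling that $\|p_s\|_2^2=p_t(0)\le4t^{-d/2}$, we also obtain
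\begin{equation}\label{eq:supq}
q_t\le\|q_s\|_2^2+\|r_t\|_\infty\le5t^{-d/2}.
\end{equation}
It remains to estimate the probability of $A_t$.

\smallskip

\noindent{\it (iii) Upper deviations.}
For $a\in\T_N$, consider
$$
X_t(a)=\iint w_t(a-x)\,\big(D_t(x,z)\big)_+\,dx\,dz .
$$
By (P2), $E[X_t(a)]\le Ct^{1/4}$, and $X_t(a)$ is dominated by a translate of $C(w_t+w_t*w_t)*G_t$. By \eqref{eq:G}, this function has $L^2$ norm at most $Ct^{1/4}$ and supremum at most $Ct^{1-d/2}$. Put
$$
\e_t=t^{1/8}+b\,t^{1-d/2}.
$$
Lemma \ref{lm:conc} with $M=24$ gives $P(X_t(a)>C\e_t)\le Ct^6$. Moreover $X_t(a)\le eX_t(a')$ when $|a-a'|\le\sqrt t$. A union bound over $Ct^{-d/2}$ points therefore provides a constant $C_1$ such that
$$
P\big(\|X_t\|_\infty>C_1\e_t\big)\le Ct^{9/2}.
$$
Let $B_t$ be the set of configurations in $A_{t_0/2}$ such that $\|X_s\|_\infty\le C_1\e_s$ for all $s\in\cd$, $s\le t$. Then $P(m\notin B_t)\le Ct^{9/2}\le t^4$. Note also that, by \eqref{eq:ell},
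\begin{equation}\label{eq:sum}
\sum_{s\le T}\e_s\le C\big(T^{1/8}+b\ell_N\big),
\end{equation}
which is as small as we wish. This is where the precise form of condition (a) matters.

\smallskip

\noindent{\it (iv) Closing the induction.}
We show that $B_t\subset A_t$, this inclusion being part of the induction hypothesis at earlier times. If $t\le2t_0$, then \eqref{eq:p} and (P3) give $S_t\le2p_t$ on $A_{t_0/2}$, which implies \eqref{eq:good}.

Let now $t\ge4t_0$, and take a configuration in $B_t\subset B_{t/2}\subset A_{t/2}$. For $s\le t/2$ we have $S_s=\tS_s$. Hence $S_s\le Cw_s$ and $S_s\le q_s+D_s^+$, where $D_s^+$ is the pointwise positive part of $D_s$. As $q_s1=1$, it follows that
$$
n_{2s}S_{2s}1=S_sS_s1\le S_s1+S_sD_s^+1\le S_s1+C\|X_s\|_\infty .
$$
We iterate this, starting from $n_{t_0}S_{t_0}1\le e^{4b\ell_N}$, and use \eqref{eq:sum}:
$$
S_t1\le\Big(e^{4b\ell_N}+C\sum_{s\le T}\e_s\Big)\prod_{s\le T}\big(1+Cs^{1/4}\big)\le2 .
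$$
Next take $s=t/4$. By \eqref{eq:supq}, the symmetry of $S_s$ and the bound $S_s1\le2$,
\begin{align*}
n_tn_{2s}S_t=S_sS_{2s}S_s&\le S_sq_{2s}S_s+S_sD_{2s}^+S_s\\
&\le20\,(t/2)^{-d/2}+Ct^{-d/2}\|X_{2s}\|_\infty\le58\,t^{-d/2}.
\end{align*}
Since $n_tn_{2s}\ge1/2$ for small $T$, both inequalities in \eqref{eq:good} hold at time $t$. Thus $B_t\subset A_t$, and (P1) is proved.
\end{proof}

\section{Identification of the limit in Theorem \ref{thm:trunc}}\label{sec:ident}

We apply Proposition \ref{prop:bounds} twice, with the same configuration $m$. Symbols without a superscript correspond to $\rho=N^d\1_{\{0\}}$. Symbols with a superscript $h$ correspond to the density $\rho^h$ proportional to the restriction of $\varrho_h$ to $\T_N$. For a stationary kernel $L$ we set
$$
\tn{L}^2=E\|L\|_{\HS}^2=E\|L(\cdot,y)\|_2^2,
$$
the last expression being independent of $y$. In this section, $o(1)$ denotes a quantity whose absolute value vanishes under $\limsup_{h\to0}\limsup_{N\to\infty}$, the times being fixed.

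\begin{proposition}\label{prop:compare}
For every power of two $\tau\le T$, we have $\tn{\tS_\tau-\tS^h_\tau}\le C\tau^{5/4}+o(1)$.
\end{proposition}

\begin{proof}
For $t\in\cd$ with $t\le\tau$, put
$$
\delta_t=t^{d/4}\tn{\tS_t-\tS_t^h},\qquad\delta=\max_{t\le\tau}\delta_t,\qquad
\omega=\tau^{1/4}\delta^{7/8}+\tau^2+t_0^{1/4}.
$$
By (P2) and (P4), $\delta_t\le Ct^{1/4}$. Moreover,
\begin{equation}\label{eq:split}
t^{-d/2}\delta_t^2=\|q_t-q_t^h\|_2^2+\tn{D_t-D_t^h}^2 .
\end{equation}
We shall bound both terms by means of $\omega$. Write $A=A_\tau\cap A^h_\tau$, so that $P(m\notin A)\le2\tau^4$.

\smallskip

\noindent{\it (i) The means.}
Let $t=2s>t_0$, and consider
$$
f=E\big[D_s^2-(D_s^h)^2\big]=E\big[(D_s-D_s^h)D_s+D_s^h(D_s-D_s^h)\big].
$$
By (P2) we have $|f|\le Ct^{1/4}w_t$. We also have $|f|\le Ct^{1/4}\chi*w_s$, where $\chi(x-z)$ is the $L^2(\Omega)$ norm of $(D_s-D_s^h)(x,z)$. Since $\|\chi\|_2\le s^{-d/4}\delta$, Young's inequality gives $t^{d/4}\|f\|_2\le Ct^{1/4}\delta$. Then \eqref{eq:interp} yields
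$$
[f]_t\le Ct^{1/4}\delta^{7/8},\qquad\text{and similarly}\qquad[q_t-q_t^h]_t\le C\delta^{7/8}.
$$
We combine this with (P3), \eqref{eq:r} and the identity $n_t-n_t^h=\int(v_t-v_t^h)$, and find
$$
|n_t-n_t^h|+[r_t-r_t^h]_t\le C\big(t^{1/4}\delta^{7/8}+t^4\big).
$$
For $t=t_0$, the left hand side is at most $Ct_0^{1/4}$. Summing over $t$ and applying Lemma \ref{lm:fourier}, we obtain
\begin{equation}\label{eq:means}
\sum_{t\le\tau}|n_t-n_t^h|\le C\omega,\qquad\max_{t\le\tau}\,t^{d/4}\|q_t-q_t^h\|_2\le C\omega .
\end{equation}

\smallskip

\noindent{\it (ii) Intermediate times.}
In steps (ii)--(iv), a power of two $t\le\tau$ is fixed. For $0<u\le t$, let
$$
Q_u=e^{u(\Delta_N+V-\gamma_t)},\qquad Q^h_u=e^{u(\Delta_N+V^h-\gamma^h_t)} .
$$
On $A$, both kernels are bounded by $Cw_u$. If $s\in\cd$ and $s\le u<2s$, then $Q_u=e^{u(\gamma_s-\gamma_t)}S_s^{u/s}$, and likewise for $Q_u^h$. The two scalar factors are bounded, by \eqref{eq:gamma}, and they differ by at most $C\omega$, by \eqref{eq:means}.

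On $A$ the spectra of $S_s$ and $S_s^h$ lie in $[0,2]$, where $\lambda\mapsto\lambda^{u/s}$ is $4$-Lipschitz. Now, for symmetric matrices $K,K'$, one has $\|\phi(K)-\phi(K')\|_{\HS}\le\mathrm{Lip}(\phi)\|K-K'\|_{\HS}$, as is seen by taking matrix elements between the two eigenbases. Therefore
\begin{equation}\label{eq:real}
\tn{\1_A(Q_u-Q_u^h)}\le Cu^{-d/4}(\delta+\omega),\qquad t_0\le u\le t .
\end{equation}

\smallskip

\noindent{\it (iii) Spatial continuity.}
Let $\Theta_a$ be the operator of translation by $a$, with $|a|\le h$, and let $s\in\cd$, $s\le u/2$. On $A$, and up to a bounded scalar factor, $Q_u^h$ is equal to
$$
Q_{u-s}^hD_s^h+Q_{u-s}^h(q_s^h-p_s)+Q_{u-s}^hp_s .
$$
After multiplication by $\1_A$, each of the first two terms has norm $\tn{\cdot}$ at most $Cu^{-d/4}s^{1/4}$. For the first one, this follows from $Q^h_{u-s}\le Cw_{u-s}$, (P2) and Minkowski's inequality. For the second one, it follows from (P4). By \eqref{eq:p}, we also have $\|p_s(\Theta_a-I)\|_{\op}\le Ch/\sqrt s$. Hence
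\begin{equation}\label{eq:cont}
E\big[\1_A\|Q_u^h(\cdot,a)-Q_u^h(\cdot,0)\|_2^2\big]^{1/2}\le Cu^{-d/4}\big(s^{1/4}+h/\sqrt s\big).
\end{equation}
As $s$ can be taken arbitrarily small, the left hand side is $o(1)$, uniformly in $|a|\le h$ and in $u$ bounded away from $0$.

\smallskip

\noindent{\it (iv) The fluctuations.}
Let $m'$ and $m''$ be obtained from $m$ by replacing $m_0$ with two independent copies, and set $\zeta=N^{d/2}(m_0-m_0')$. Then $E[\zeta^2]\le2$, the variables $\zeta^2$ are uniformly integrable, and $\zeta$ is independent of $m''$. With $\Phi=\tS_t-\tS_t^h$, write
$$
\Phi[m]-\Phi[m']=N^{-d/2}\zeta J,
$$
where $J=0$ if $\zeta=0$. By (P2) and \eqref{eq:G}, $\|J\|_{\HS}\le Ct^{-d/4}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds a variance by half the sum of the mean square effects of resampling each coordinate. By stationarity, it reads here
\begin{equation}\label{eq:ES}
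\tn{D_t-D_t^h}^2\le\tfrac12E\big[\zeta^2\|J\|_{\HS}^2\big].
\end{equation}

Let $\Omega_0$ be the event that $m,m',m''$ all belong to $A$. The variables $P(m\in A\,|\,m_y)-P(m\in A)$, $y\in\T_N$, are the projections of $\1_A$ on mutually orthogonal subspaces. They have the same law, because $A$ is translation invariant. Each of them has thus variance at most $N^{-d}$. By the uniform integrability of $\zeta^2$, it follows that
\begin{equation}\label{eq:bad}
E\big[\zeta^2\1_{\Omega_0^c}\big]\le6P(m\notin A)+o(1)\le12\tau^4+o(1).
\end{equation}

On $\Omega_0$, Lemma \ref{lm:duhamel} shows that $\zeta J=\zeta\,\mathcal J[m,m']$, where, for $\mu,\nu\in A$,
\begin{multline*}
\mathcal J[\mu,\nu]=\int_0^t\Big(Q_u[\mu](\cdot,0)\otimes Q_{t-u}[\nu](\cdot,0)\\
-\int\rho^h(a)\,Q^h_u[\mu](\cdot,a)\otimes Q^h_{t-u}[\nu](\cdot,a)\,da\Big)du .
\end{multline*}
Recall that $\|f\otimes f'\|_{\HS}=\|f\|_2\|f'\|_2$. The norm of the integrand is therefore at most $Cu^{-d/4}(t-u)^{-d/4}$, a function whose integral is $Ct^{1-d/2}$. In particular, small neighbourhoods of $u=0$ and $u=t$ contribute little, uniformly in $N$ and $h$.

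For $u\ge t_0$, Lemma \ref{lm:duhamel} and \eqref{eq:G} give, on $\Omega_0$ and for all $a$,
$$
\|Q_u[m](\cdot,a)-Q_u[m''](\cdot,a)\|_2\le Cu^{-d/4}\ell_N|m_0-m_0''| .
$$
The same holds for $Q^h$, and with $m'$ in place of $m$. By \eqref{eq:ell}, $\ell_N|m_0-m_0''|\to0$ in probability. Thus $\1_{\Omega_0}\|\mathcal J[m,m']-\mathcal J[m'',m'']\|_{\HS}$ is bounded and tends to $0$ in probability. Using uniform integrability again, and then the independence of $\zeta$ and $m''$, we get
$$
E\big[\zeta^2\1_{\Omega_0}\|J\|_{\HS}^2\big]\le2E\big[\1_A\|\mathcal J[m,m]\|_{\HS}^2\big]+o(1).
$$
In $\mathcal J[m,m]$ we may replace $Q^h(\cdot,a)$ by $Q^h(\cdot,0)$ at a cost $o(1)$, by step (iii). What remains is estimated by \eqref{eq:real}, so that
$$
E\big[\1_A\|\mathcal J[m,m]\|_{\HS}^2\big]^{1/2}\le Ct^{1-d/2}(\delta+\omega)+o(1).
$$
We insert these bounds and \eqref{eq:bad} into \eqref{eq:ES}. Since $t^{1-d/4}\le\tau^{1/4}$ and $\delta\le C\delta^{7/8}$, the outcome is
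\begin{equation}\label{eq:fluct}
t^{d/4}\tn{D_t-D_t^h}\le C\omega+o(1).
\end{equation}

\smallskip

\noindent{\it (v) Conclusion.}
By \eqref{eq:split}, \eqref{eq:means} and \eqref{eq:fluct}, we have $\delta_t\le C\omega+o(1)$ for each fixed $t$. For any $t_1>0$, the times $t<t_1$ contribute at most $Ct_1^{1/4}$ to $\delta$, and there are finitely many other times. Letting $t_1\to0$, we see that the finite number $\bar\delta=\limsup_h\limsup_N\delta$ satisfies
$$
\bar\delta\le C\big(\tau^{1/4}\bar\delta^{7/8}+\tau^2\big).
$$
This forces $\bar\delta\le C\tau^2$. The claim follows, because $2-d/4\ge5/4$.
\end{proof}

Since $5/4>1$, the error is small enough to be summed over $1/\tau$ time steps.

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Fix a power of two $\tau\le T$, and let $j=1/\tau$. By (P2), $\langle1,\tS_\tau^h1\rangle$ has mean $1$ and variance at most $C\tau^{1/2}$. We combine this with (P1), Proposition \ref{prop:compare} and Chebyshev's inequality. Outside an event of probability $C\tau^{1/4}+o(1)$, we then have
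$$
\|S_\tau^h\|_{\op}\ge\tfrac12,\qquad\|S_\tau-S_\tau^h\|_{\op}\le\tau^{9/8}.
$$
Expanding the power and using the symmetry of $S^h_\tau$, we deduce that
$$
\|S_\tau^j-(S_\tau^h)^j\|_{\op}\le\big((1+2\tau^{9/8})^j-1\big)\|S_\tau^h\|_{\op}^j\le C\tau^{1/8}\|(S_\tau^h)^j\|_{\op}.
$$
Set $L_N=e^{\Delta_N+N^dm}$, $L_N^h=e^{\Delta_N+V^h-\kappa_h}$ and $c=\gamma_\tau-\gamma_\tau^h+\kappa_h$. The number $c$ is deterministic, and the last inequality can be written as
$$
\|e^{-c}L_N-L_N^h\|_{\op}\le C\tau^{1/8}\|L_N^h\|_{\op}.
$$
By Lemma \ref{lm:smooth}, $L_N^h\to e^{-\ch_h}$ in law as $N\to\infty$. By Theorem \ref{thm:cont}, $e^{-\ch_h}\to e^{-\ch}$ as $h\to0$. If $\pi$ denotes the bounded Lipschitz distance between laws on $\ck$, we conclude that
$$
\limsup_{N\to\infty}\ \inf_{c\in\R}\pi\big(e^{-c}L_N,e^{-\ch}\big)\le C\tau^{1/4}+E\Big[\min\big(2,C\tau^{1/8}\|e^{-\ch}\|_{\op}\big)\Big].
$$
The left hand side does not depend on $\tau$, and the right hand side tends to $0$ with $\tau$. It suffices to choose $c_N$ within $1/N$ of achieving the infimum.
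\end{proof}

\section{Some technical lemmas}\label{sec:tech}

Our first lemma plays the part of \cite[Lemma 6.1]{BNRT}: a functional dominated by $g$ has no more variance than the Wiener integral of $g$. The tail bound is a form of the Bennett--Freedman inequality \cite{Fr}.

\begin{lemma}\label{lm:conc}
Let $F$ be dominated by $g$. Then $\mathrm{Var}(F[m])\le\|g\|_2^2$. If $M\ge1$, $\e>0$ and $\e\ge Mb\|g\|_\infty$, then
$$
P\big(F[m]-E F[m]\ge\e\big)\le\big(eM\|g\|_2^2/\e^2\big)^M .
$$
\end{lemma}

\begin{proof}
Reveal the coordinates one at a time. Given the previous ones, the martingale increment at $y$ has the form $f(m_y)-E[f(m_y)]$, with $f$ nondecreasing and $g(y)$-Lipschitz. By \eqref{eq:m}, its conditional variance is at most $g(y)^2N^{-d}$. These bounds add up to $\sigma^2=\|g\|_2^2$, which proves the first claim.

The increment is also at most $g(y)E[b-m_y]=bg(y)\le\beta$, where $\beta=\e/M$. For $\lambda>0$ and $x\le\beta$, one has $e^{\lambda x}\le1+\lambda x+x^2e^{\lambda\beta}/\beta^2$. The probability under consideration is thus at most $\exp(-\lambda\e+\sigma^2e^{\lambda\beta}/\beta^2)$. If $\e\beta>\sigma^2>0$, we choose $e^{\lambda\beta}=\e\beta/\sigma^2$. In the other cases there is nothing to prove.
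\end{proof}

The next lemma derives off-diagonal decay from \eqref{eq:good}, with the help of Davies' exponential weights \cite{Da}.

\begin{lemma}\label{lm:offdiag}
Let $U\le2N^2$ and $Q_u=e^{u(\Delta_N+U)}$. Then $Q_u\le Cw_u$ for $0<u\le64t_0$. If moreover $t\in\cd$, and if $Q_s1\le4$ and $Q_s\le240s^{-d/2}$ for all $s\in\cd$ with $s\le t$, then $Q_u\le Cw_u$ for $0<u\le2t$.
\end{lemma}

\begin{proof}
For $u\le64t_0$ we have $Q_u\le Cp_u$. The number of jumps of the random walk before time $u$ is a Poisson variable with bounded mean, so $p_u(x)\le CN^de^{-N|x|}\le Cw_u(x)$.

Let now $64t_0<u\le2t$. By Schur's test, the spectrum of $\Delta_N+U$ lies below $t^{-1}\log4$. Choose $s\in\cd$ with $s\le t$ and $s\le u\le2s$. Since $Q_u$ is positive definite,
\begin{equation}\label{eq:diag}
Q_u(x,z)\le\max_yQ_u(y,y)\le\|Q_{u-s}\|_{\op}\max_yQ_s(y,y)\le Cu^{-d/2}.
\end{equation}
Fix $z$ and put $\phi=4|\cdot-z|/\sqrt u$. The symmetric part of $e^\phi\Delta_Ne^{-\phi}$ differs from $\Delta_N$ by an operator of norm at most $2dN^2(\cosh(4/(N\sqrt u))-1)\le C/u$. Hence $\|e^\phi Q_{u'}e^{-\phi}\|_{\op}\le C$ for all $u'\le u$.

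Let $M(u)$ be the smallest constant such that $Q_u\le M(u)w_u$, and let $\theta=u/64$. The Lipschitz constant of $\phi$ is $1/(2\sqrt\theta)$. Writing $Q_u=Q_\theta Q_{u-2\theta}Q_\theta$, we get
$$
e^{4|x-z|/\sqrt u}Q_u(x,z)\le CM(\theta)^2\big\|e^{|\cdot|/(2\sqrt\theta)}w_\theta\big\|_2^2\le CM(\theta)^2u^{-d/2}.
$$
The geometric mean of this bound and \eqref{eq:diag}, with weights $1/4$ and $3/4$, gives $M(u)\le CM(u/64)^{1/2}$. By iteration, $M(u)\le C$.
\end{proof}

We now check that kernel bounds imply domination. The notation is that of Section \ref{sec:bounds}.

\begin{lemma}\label{lm:duhamel}
Let $c\in\R$, $t\in[t_0,1]$ and $Q_u[\mu]=e^{u(\Delta_N+V[\mu]-c)}$. Then
$$
Q_t[\mu]-Q_t[\nu]=\sum_y(\mu_y-\nu_y)\Gamma_y,\qquad
\Gamma_y=\int_0^t\!\!\int\rho(a-y)\,Q_u[\mu](\cdot,a)\otimes Q_{t-u}[\nu](\cdot,a)\,da\,du .
$$
If $Q_u[\mu]$ and $Q_u[\nu]$ are bounded by $Kw_u$ for all $u\le t$, then $0\le\Gamma_y(x,z)\le CK^2g_{t,x,z}(y)$.
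\end{lemma}

\begin{proof}
The identity is Duhamel's formula. For $u\le t/2$ we have $\bar u\le t/2$, and therefore
$$
w_{t-u}(a-z)\le Cw_t(x-z)\,e^{|x-a|/\sqrt{2\bar u}} .
$$
Since $1-2^{-1/2}>1/4$, this gives
$$
w_u(x-a)\,w_{t-u}(a-z)\le Cw_t(x-z)\,\bar u^{-d/2}e^{-|x-a|/(4\sqrt{\bar u})}.
$$
Integrating in $u$ and against $\rho(a-y)\,da$, we obtain at most $Cw_t(x-z)G_t(y-x)$. The range $u\ge t/2$ is symmetric.
\end{proof}

The fourth lemma says that the central limit theorem is stable under summable perturbations at each doubling of time.

\begin{lemma}\label{lm:fourier}
There is $\eta>0$, depending only on $d$, with the following property. Let $q_s,q_s'$, for $s\in\cd$ and $s\le t$, be even probability densities, and let $q_{t_0/2}=q'_{t_0/2}=p_{t_0/2}$. Set $r_s=q_s-q_{s/2}*q_{s/2}$, and define $r_s'$ in the same way. If $\sum_{s\le t}[r_s]_s\le\eta$ and $\sum_{s\le t}[r'_s]_s\le\eta$, then
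$$
\|q_t-q_t'\|_{\op}+t^{d/4}\|q_t-q_t'\|_2\le C\Sigma,\qquad\text{where}\quad\Sigma=\sum_{s\le t}[r_s-r_s']_s .
$$
\end{lemma}

\begin{proof}
An even function $f$ with zero integral satisfies $|\hat f(k)|\le C[f]_s\min(1,s|k|^2)$. This applies to $r_s$, $r'_s$ and their difference. Put $\alpha_s=|\hat q_s-\hat q_s'|$. Then $\alpha_{t_0/2}=0$ and
$$
\alpha_s\le\big(|\hat q_{s/2}|+|\hat q'_{s/2}|\big)\alpha_{s/2}+|\hat r_s-\hat r_s'| .
$$
Bounding the first factor by $2$ and dividing by $s$, we find $\alpha_s(k)\le Cs|k|^2\Sigma$.

Apply this bound with $q'=p$, for which $r'=0$. In view of \eqref{eq:p}, it gives $|\hat q_s(k)|\le e^{-16}+C\eta\le1/4$ whenever $1\le s|k|^2\le3$. Since $t_0|k|^2\le3$, this covers the first $s\in\cd$ such that $s|k|^2\ge1$. The bound persists at later times, because $1/16+C\eta\le1/4$. The same is true of $q'$. Consequently, for all $k$,
$$
\alpha_s(k)\le\tfrac12\alpha_{s/2}(k)+|\hat r_s(k)-\hat r_s'(k)|+C\Sigma\,\1_{\{s|k|^2<2\}} .
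$$
Taking the maximum over $k$ and iterating, we obtain the bound on the operator norm. At most $Cs^{-d/2}$ frequencies satisfy $s|k|^2<2$, so Plancherel's identity gives
$$
s^{d/4}\|q_s-q_s'\|_2\le2^{d/4-1}(s/2)^{d/4}\|q_{s/2}-q'_{s/2}\|_2+C\Sigma .
$$
As $d<4$, this can be iterated as well.
\end{proof}

It remains to treat the mollified noise, for which no renormalization is needed.

\begin{lemma}\label{lm:smooth}
For fixed $h$, the operator $e^{\Delta_N+V^h}$ converges in law to $e^{\Delta+W_h}$ in $\ck$, as $N\to\infty$.
\end{lemma}

\begin{proof}
Up to a factor tending to $1$, the potential $V^h$ is the restriction to $\T_N$ of the smooth field $\sum_y\varrho_h(\cdot-y)m_y$. By \eqref{eq:m}, every Sobolev norm of this field is bounded in $L^2(\Omega)$, so the field is tight in $C(\T^d)$. By Lindeberg's theorem, its finite dimensional distributions converge to those of $W_h$. By Skorokhod's representation, we may thus assume that the step functions $V^h$ converge uniformly to $W_h$, almost surely.

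For each $u>0$ we have $e^{u\Delta_N}\to e^{u\Delta}$ in $\ck$. Indeed, each Fourier mode converges together with its eigenvalue, and high frequencies are controlled by \eqref{eq:p}. By dominated convergence, each term of the Dyson series of $e^{\Delta_N+V^h}$ converges in norm to the corresponding term for $e^{\Delta+W_h}$. The $n$th term has norm at most $\|V^h\|_\infty^n/n!$, so the sums converge too.
\end{proof}

\end{document}
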